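\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\widetilde}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Realizing homomorphisms into planar fundamental groups by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conner and Kent that every homomorphism from the fundamental group of a one-dimensional Peano continuum to that of a planar Peano continuum is induced by a continuous map, up to a change of base point. The proof uses neither reduced paths nor Eda's theorems for one-dimensional targets. With one more paragraph it applies to any connected, locally path connected metric domain. It also shows how to recover, from the fundamental group, the set where a planar Peano continuum fails to be semilocally simply connected.
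\end{abstract}

\section*{Introduction}

The Hawaiian earring $\mathbf E$ is the union of a null sequence of circles with one common point. Its fundamental group $\mathbb H$ was the first example in which abstract homomorphisms between wild fundamental groups were shown to come from continuous maps.

In \cite{eda98}, Eda proved that every endomorphism of $\mathbb H$ is conjugate to one induced by a map. He allowed one-dimensional targets in \cite{eda02}, and one-dimensional Peano continua as domains in \cite{eda10}. In \cite{ck}, Conner and Kent treated planar targets. We give a new proof of their theorem.

\medskip
\noindent\textbf{Theorem \ref{main}} \emph{Let $X$ be a one-dimensional Peano continuum, $Y$ a planar Peano continuum, and $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ a homomorphism. There are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ with $f_*=\widehat\alpha\circ\phi$.}
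\medskip

The proof in \cite{ck} collapses $Y$ onto one-dimensional continua in two directions, using \cite{cc}, and applies Eda's theorems to both. It then matches the two conjugating paths by analyzing cancellation in an infinite product of reduced paths. It also needs a retraction theorem and a normal form for $X$.

We use none of these steps. In Section \ref{small} we cover $Y$ by two overlapping rectangles. A Baire category argument shows that the images of all small loops at a point of $X$ can be conjugated into one of the two. Repeating this gives nested rectangles, and the successive conjugating paths concatenate to a path ending at their common point. This defines $f$ wherever $\phi$ is nontrivial on arbitrarily small loops. In Section \ref{global}, a partition of unity defines it elsewhere.

Beyond textbook facts, the only result quoted in this proof is that an essential loop in a planar compactum stays essential in some finitely punctured plane (Theorem \ref{shape}). For Peano continua this is a corollary of the theorem from \cite{cc} that the earlier proof also takes as given.

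Kent \cite{kent} extended Theorem \ref{main} to planar domains. Call, Kennedy, Kent and Starr \cite{ckks} treat certain domains of higher dimension, with target $\mathbf E$ and a nondegeneracy hypothesis on $\phi$. If we also quote the asphericity of planar sets, our proof gives the following statement, which appears to be new.

\medskip
\noindent\textbf{Theorem \ref{general}} \emph{Theorem \ref{main} holds for every connected, locally path connected metric space $X$ and every compact set $Y\subset\R^2$.}
\medskip

Let $B(Y)$ be the set of points where $Y$ is not semilocally simply connected. In Section \ref{recover} we deduce the second theorem of \cite{ck}, whose one-dimensional predecessors are in \cite{eda02,ce}.

\medskip
\noindent\textbf{Theorem \ref{bad}} \emph{For a planar Peano continuum $Y$, the space $B(Y)$ can be reconstructed, up to homeomorphism, from the abstract group $\pi_1(Y,y_0)$.}
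\medskip

Several ideas are borrowed. We work in the generalized universal cover of Fischer and Zastrow \cite{fz07}. Proposition \ref{half} is an analogue of Eda's atomic property for homomorphisms into free products \cite{eda11}. Descriptive set theory was applied to infinite concatenations of loops by Shelah \cite{sh} and Pawlikowski \cite{paw}, and later by Corson \cite{cor}. Lemma \ref{rigid} is a metric form of the principle, stressed in \cite{ck}, that small essential loops cannot be moved far. The plan of defining $f$ first at the bad points is Eda's \cite{eda02,eda10}, and our extension follows the method of Dugundji \cite{dug}.

\section{Definitions}

Throughout, $X$ is a metric space and $Y$ is a compact subset of the plane with base point $y_0$. We do not assume that $Y$ is connected or locally connected unless we say so. We write $\overline\alpha$ for the reverse of a path $\alpha$ and put $\widehat\alpha[c]=[\overline\alpha*c*\alpha]$.

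\begin{defn}
For a pointed metric space $(Z,z_0)$, let $\wt Z$ be the set of homotopy classes, relative to endpoints, of paths starting at $z_0$. Let $p:\wt Z\to Z$ be the endpoint map. If $\gamma$ is a path starting at $p(\xi)$, write $\xi\gamma$ for the class of the concatenation. Give $\wt Z$ the pseudometric
\[ d(\xi,\xi')=\inf\{\diam\gamma \mid \xi\gamma=\xi'\}. \]
\end{defn}

The map $p$ is $1$-Lipschitz, and it is open if $Z$ is locally path connected. The group $\pi_1(Z,z_0)$ acts freely and isometrically on $\wt Z$ by concatenation on the left, and its orbits are the fibres of $p$. If $\xi=[\alpha]$, then $g\xi=\xi b$ means that the loop $b$ represents $\widehat\alpha(g)$. So $d(\xi,g\xi)$ is the infimum of the diameters of such loops.

Let $h:\Delta\to Z$ be a map from a compact convex set, and let $p(\xi)=h(u_0)$. The \emph{standard lift} of $h$ is $\wt h(u)=\xi\,h|_{[u_0,u]}$. It is continuous, since $d(\wt h(u),\wt h(u'))\le\diam h([u,u'])$. In particular $\wt Z$ is path connected.

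A \emph{punctured plane} is the complement of a finite subset of $\R^2$. We use the injectivity of $\pi_1(Y)$ into the first shape group in the following form; see Theorem 2 of \cite{fz05} and its proof.

\begin{thm}[Fischer--Zastrow]\label{shape}
Every essential loop in $Y$ is essential in some punctured plane containing $Y$.
\end{thm}

The next lemma is essentially in \cite{fz07}.

\begin{lem}\label{lift}
The space $\wt Y$ is a simply connected metric space, and every path in it is a standard lift of its projection. Hence a path connected subset of $\wt Y$ has the same diameter as its projection.
\end{lem}

\begin{proof}
For a punctured plane $N\supset Y$, the space $\wt N$ is the ordinary universal cover. The natural maps $\wt Y\to\wt N$ are $1$-Lipschitz, and together they separate points by Theorem \ref{shape}. So $d$ is a metric, and $\wt Y$ inherits uniqueness of path lifting. A loop in $\wt Y$ is therefore the standard lift of a null-homotopic loop, and it bounds the standard lift of a null-homotopy.
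\end{proof}

\section{Homomorphisms on small loops}\label{small}

\subsection{The tree of a cover}

Let $U,V$ be open subsets of $Y$ with $U\cup V=Y$. Define a bipartite graph $T=T(U,V)$ as follows. It has one vertex for each path component of $p^{-1}(U)$ and one for each path component of $p^{-1}(V)$. Each path component of $p^{-1}(U\cap V)$ is an edge, joining the two vertices that contain it. As $\wt Y$ is simply connected, the Mayer--Vietoris sequence reads
\[ 0\to H_0\bigl(p^{-1}(U\cap V)\bigr)\to H_0\bigl(p^{-1}(U)\bigr)\oplus H_0\bigl(p^{-1}(V)\bigr)\to\mathbb Z\to0 . \]
This is the augmented chain complex of $T$, so $T$ is a tree. It is the Bass--Serre tree of van Kampen's theorem. The group $\pi_1(Y,y_0)$ acts on $T$ and preserves the two types of vertices. For $h\in\pi_1(Y,y_0)$ we have two facts.

\begin{itemize}
\item[(T1)] Let $\eta$ belong to a vertex or edge lying over $O\in\{U,V,U\cap V\}$. Then $h$ fixes this vertex or edge if and only if $h\eta=\eta b$ for some loop $b$ in $O$.
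\item[(T2)] Let $\eta$ belong to a vertex $w$. Suppose $h\eta=\eta b$, where $b$ can be cut into $n$ subpaths, each in $U$ or in $V$. Then there is a walk from $w$ to $hw$ of length at most $n+1$, all of whose vertices meet the lift of $b$ starting at $\eta$.
\end{itemize}

The first follows from Lemma \ref{lift}. For the second, list $w$, then vertices containing the successive lifted subpaths, then $hw$. Consecutive vertices in this list intersect, so they are equal or adjacent.

\subsection{Bisection}

We need two textbook facts. First, a continuous image of a Borel subset of a Polish space in another Polish space has the Baire property (Lusin--Sierpi\'nski, \cite[Theorem 21.6]{kec}). So it is either meager or comeager in some nonempty open set. Second, a group acting on a tree without inversions and with a bounded orbit fixes a vertex \cite[\S I.4.3]{ser}.

\begin{prop}\label{half}
Let $\psi:\pi_1(X,x)\to\pi_1(Y,y_0)$ be a homomorphism and $\{U,V\}$ an open cover of $Y$. There are a neighborhood $X'$ of $x$, a path $\alpha$ starting at $y_0$, and $O\in\{U,V\}$ such that $\widehat\alpha\psi[c]$ has a representative in $O$ for every loop $c$ in $X'$ based at $x$.
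\end{prop}

\begin{proof}
Let $\Omega$ be the Polish space of loops in $Y$ at $y_0$, with the uniform metric. Let $L_n\subset\Omega$ be the open set of loops that can be cut into at most $n$ subpaths, each in $U$ or in $V$. Let $\ell(h)$ be the least $n$ such that $h$ has a representative in $L_n$. Then $\ell(h^{-1})=\ell(h)$ and $\ell(hh')\le\ell(h)+\ell(h')$.

It suffices to find $X'$ such that $\ell$ is bounded on the group $H=\{\psi[c]\mid c\text{ a loop in }X'\text{ at }x\}$. Indeed, $H$ then has a bounded orbit in $T(U,V)$ by (T2), so it fixes a vertex. By (T1), any $\alpha$ whose class belongs to that vertex will do.

Suppose there is no such $X'$. For all $k,j\in\N=\{1,2,\dots\}$, choose a loop $c_{k,j}$ at $x$, in the ball of radius $1/k$, with $\ell(\psi[c_{k,j}])\ge j$. For $s\in\N^\N$ form the loop
\[ c_s=c_{1,s_1}*c_{2,s_2}*c_{3,s_3}*\cdots . \]
We claim that
\[ \Gamma=\{(s,b)\in\N^\N\times\Omega \mid \psi[c_s]=[b]\} \]
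is closed. Let $N\supset Y$ be a punctured plane. Since $\pi_1(N)$ is free, Lemma \ref{higman} shows that, for some $k$, the image of $\psi[c_s]$ in $\pi_1(N)$ depends only on $s_1,\dots,s_k$. The image of $[b]$ in $\pi_1(N)$ is a locally constant function of $b$. So the two images agree on a closed set. By Theorem \ref{shape}, $\Gamma$ is the intersection of these closed sets.

The set $A_n=\{s\mid\ell(\psi[c_s])\le n\}$ is the projection of $\Gamma\cap(\N^\N\times L_n)$, so it has the Baire property. The sets $A_n$ cover $\N^\N$. Hence some $A_n$ is comeager in a basic open set, given by fixing $s_1,\dots,s_{k-1}$. For each $j$, comeagerly many tails $t$ satisfy
\[ (s_1,\dots,s_{k-1},j,t)\in A_n. \]
So one tail $t$ satisfies this for every $j$. The corresponding loops have the form $u*c_{k,j}*v$, where $u$ and $v$ do not depend on $j$. Thus
\[ j\le\ell(\psi[c_{k,j}])\le \ell(\psi[u])+n+\ell(\psi[v])\qquad\text{for all } j, \]
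which is absurd.
\end{proof}

\begin{defn}
Let $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ be a homomorphism. Adapting a term from \cite{ck}, we call $\eta\in\wt Y$ a \emph{wedge point} for $\xi\in\wt X$ if $d(\eta,\phi(g_n)\eta)\to0$ whenever $d(\xi,g_n\xi)\to0$.
\end{defn}

\begin{thm}\label{local}
Every $\xi\in\wt X$ has a wedge point.
\end{thm}

\begin{proof}
Let $\xi=[\gamma]$ and $x=p(\xi)$. We construct decreasing neighborhoods $X_n$ of $x$, decreasing closed rectangles $R_n$, and homomorphisms
\[ \psi_n:\pi_1(X_n,x)\to\pi_1(Y_n,y_n),\qquad Y_n=Y\cap R_n. \]
Start with $X_0=X$, a rectangle $R_0\supset Y$, and $\psi_0[c]=\phi[\gamma*c*\overline\gamma]$.

Given stage $n$, divide the longer side of $R_n$ into thirds. Let $R'$ consist of the first two thirds of $R_n$ and $R''$ of the last two. The interiors in $Y_n$ of $Y\cap R'$ and $Y\cap R''$ cover $Y_n$. Apply Proposition \ref{half} to $\psi_n$ and this cover. We get $X_{n+1}$, a rectangle $R_{n+1}\in\{R',R''\}$, and a path $\alpha_n$ in $Y_n$ from $y_n$ to a point $y_{n+1}$, such that $\widehat\alpha_n\psi_n[c]$ has a representative in $Y_{n+1}$ for every loop $c$ in $X_{n+1}$ at $x$. By Lemma \ref{convex}, $\pi_1(Y_{n+1},y_{n+1})$ embeds in $\pi_1(Y_n,y_{n+1})$. So $\psi_{n+1}[c]=\widehat\alpha_n\psi_n[c]$ defines the next homomorphism.

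Since $\diam R_n\to0$, the concatenation $\alpha=\alpha_0*\alpha_1*\cdots$ is a path in $Y$, ending at the common point of the sets $Y_n$. Let $c$ be a loop in $X_n$ at $x$. Then $\widehat\alpha\psi_0[c]$ is the conjugate of $\psi_n[c]$ by $\alpha_n*\alpha_{n+1}*\cdots$, so it has a representative in $Y_n$. Hence $[\alpha]$ is a wedge point for $\xi$.
\end{proof}

\subsection{Continuity of wedge points}

\begin{lem}\label{rigid}
Let $h_n$ be nontrivial elements of $\pi_1(Y,y_0)$, and let $\eta,\eta_n\in\wt Y$. If $d(\eta,h_n\eta)\to0$ and $d(\eta_n,h_n\eta_n)\to0$, then $\eta_n\to\eta$.
\end{lem}

\begin{proof}
There are arbitrarily small essential loops at $y=p(\eta)$, so $y$ is not an interior point of $Y$ in the plane. Hence there are arbitrarily small $r>0$ for which the circle $S$ of radius $r$ about $y$ is not contained in $Y$. It suffices to show, for such $r$ and all $\eta'\in\wt Y$, that
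\[ h\ne1\ \text{ and }\ d(\eta,h\eta)<r\quad\Longrightarrow\quad d(\eta,\eta')\le 2r+d(\eta',h\eta'). \]

Choose a punctured plane $N\supset Y$ in which $h$ is nontrivial. Adding a puncture, we may assume that at least one lies on $S$. Take a thin open annulus about $S$ containing no punctures except those on $S$, and delete the radial segments through these. The remaining set $C$ is open, its components are simply connected, and $Y\cap S\subset C\subset N$. Let $U$ be the part of $Y$ inside $S$, and $V$ the part that is outside $S$ or in $C$. Then $\{U,V\}$ is an open cover of $Y$ with $U\cap V\subset C$.

Loops in $U\cap V$ are null-homotopic in $N$, so by (T1), $h$ fixes no edge of $T(U,V)$. It does fix the vertex $v$ over $U$ containing $\eta$. For any other vertex $w$, the segments $[v,w]$ and $[v,hw]$ therefore begin with different edges. So every walk from a vertex $w$ to $hw$ passes through $v$.

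Now let $h\eta'=\eta'b$. By (T2), the lift of $b$ starting at $\eta'$ meets $v$. Thus $d(\eta,\eta')\le\diam v+\diam b\le 2r+\diam b$. Take the infimum over $b$.
\end{proof}

\begin{defn}
For a nontrivial homomorphism $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ and $\xi\in\wt X$, let
\[ m(\xi)=\inf\{d(\xi,g\xi)\mid\phi(g)\ne1\}. \]
This function is $2$-Lipschitz and invariant under $\pi_1(X,x_0)$. Call $\xi$ \emph{bad} if $m(\xi)=0$, and let $\mathcal B$ be the closed invariant set of bad points. A map $F$ into $\wt Y$ is \emph{equivariant} if $F(g\xi)=\phi(g)F(\xi)$.
\end{defn}

\begin{prop}\label{onbad}
Each $\xi\in\mathcal B$ has exactly one wedge point $F(\xi)$, and $F:\mathcal B\to\wt Y$ is continuous and equivariant.
\end{prop}

\begin{proof}
Let $\xi_n\to\xi$ in $\mathcal B$, and let $\eta_n$ and $\eta$ be any wedge points for them. Choose $g_n$ with $\phi(g_n)\ne1$ such that $d(\xi_n,g_n\xi_n)$ and $d(\eta_n,\phi(g_n)\eta_n)$ are less than $1/n$. Then $d(\xi,g_n\xi)\le 2d(\xi,\xi_n)+1/n$, so $d(\eta,\phi(g_n)\eta)\to0$. By Lemma \ref{rigid}, $\eta_n\to\eta$. Constant sequences give uniqueness, and general sequences give continuity. Finally, $\phi(g)\eta$ is a wedge point for $g\xi$, since both actions are isometric.
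\end{proof}

\section{Homomorphisms realized by maps}\label{global}

\begin{thm}[Conner--Kent]\label{main}
Let $X$ be a one-dimensional Peano continuum, $Y$ a planar Peano continuum, and $\phi:\pi_1(X,x_0)\to\pi_1(Y,y_0)$ a homomorphism. There are a continuous map $f:X\to Y$ and a path $\alpha$ from $y_0$ to $f(x_0)$ with $f_*=\widehat\alpha\circ\phi$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

If $\phi$ is trivial, take $f$ and $\alpha$ constant. Otherwise it is enough to extend the map of Proposition \ref{onbad} to a continuous equivariant map $F:\wt X\to\wt Y$. Indeed, $f\circ p=p\circ F$ then defines $f:X\to Y$, which is continuous because $p:\wt X\to X$ is an open surjection. Let $[\alpha]$ be the image under $F$ of the class of the constant path. For a loop $c$ at $x_0$, the map $F$ carries the standard lift of $c$ to a lift of $f\circ c$ running from $[\alpha]$ to $\phi[c]\,[\alpha]$. By Lemma \ref{lift}, $\phi[c]\,[\alpha]=[\alpha*(f\circ c)]$, which says that $\widehat\alpha\phi[c]=f_*[c]$.

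\medskip
\noindent\textbf{A nerve for $\wt X\setminus\mathcal B$.}
For $\xi\notin\mathcal B$, let $D(\xi)$ be the open ball of radius $m(\xi)/4$ about $\xi$. It misses $\mathcal B$. The sets $p(D(\xi))$ form an open cover of $W=X\setminus p(\mathcal B)$. Choose a locally finite refinement by nonempty open sets $W_i\subset p(D(\xi_i))$, and a subordinate partition of unity $\{t_i\}$. Since $\dim W\le1$, we may assume that no point lies in three of the $W_i$.

Let $Q$ be the image of $\phi$. For $q\in Q$ put
\[ D_{i,q}=p^{-1}(W_i)\cap\bigcup_{\phi(g)=q}D(g\xi_i). \]
For fixed $i$ these open sets cover $p^{-1}(W_i)$. They are also disjoint: if $D(g\xi_i)$ meets $D(g'\xi_i)$, then $d(\xi_i,g^{-1}g'\xi_i)<m(\xi_i)$, so $\phi(g)=\phi(g')$. Hence the nerve $K$ of the family $\{D_{i,q}\}$ is a graph, with vertices $(i,q)$.

We have $gD_{i,q}=D_{i,\phi(g)q}$, so $Q$ acts on $K$. It permutes the simplices freely, because the vertices of a simplex have distinct indices $i$. The formula
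\[ \kappa(\xi)=\sum_{(i,q)\,:\ \xi\in D_{i,q}}t_i(p(\xi))\cdot(i,q) \]
defines a continuous map $\kappa:\wt X\setminus\mathcal B\to K$ with $\kappa(g\xi)=\phi(g)\kappa(\xi)$.

\medskip
\noindent\textbf{The extension.}
We define a $Q$-equivariant map $e:K\to\wt Y$. Choose $\beta_i\in\mathcal B$ with $d(\xi_i,\beta_i)\le2d(\xi_i,\mathcal B)$, and put $e(i,q)=qF(\beta_i)$. If $\mathcal B$ is empty, use any point of $\wt Y$ in place of $F(\beta_i)$. Send one edge from each $Q$-orbit to a path joining the images of its ends, of diameter at most twice the distance between them. Extend by equivariance. Writing $\sigma^0$ for the vertex set of a simplex $\sigma$, we have in particular
\begin{equation}\label{control}
\diam e(\sigma)\le5\diam e(\sigma^0).
\end{equation}
Put $F=e\circ\kappa$ on the open set $\wt X\setminus\mathcal B$. Then $F$ is equivariant, and it remains to check continuity at a point $\beta\in\mathcal B$.

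\medskip
\noindent\textbf{Continuity.}
Given $\epsilon>0$, choose $\delta>0$ so that $F$ sends the bad points within $6\delta$ of $\beta$ to within $\epsilon$ of $F(\beta)$. Suppose that $d(\xi,\beta)<\delta$ and $\xi\in D_{i,q}$. Then $\xi\in D(\xi')$ for some $\xi'=g\xi_i$ with $\phi(g)=q$. Since
\[ d(\xi,\xi')<m(\xi')/4\le d(\xi',\beta)/2, \]
we have $d(\xi',\beta)<2\delta$. So $d(g\beta_i,\beta)\le3d(\xi',\beta)<6\delta$, and $e(i,q)=F(g\beta_i)$ is within $\epsilon$ of $F(\beta)$. This applies to each vertex of the smallest simplex containing $\kappa(\xi)$. By \eqref{control}, $d(F(\xi),F(\beta))\le11\epsilon$. \qed

\subsection{Domains of any dimension}

Cannon, Conner and Zastrow \cite{ccz} proved that every map of $S^k$, $k\ge2$, into a subset of the plane is null-homotopic in that subset. We use this only in the next proof.

\begin{thm}\label{general}
Theorem \ref{main} holds for every connected, locally path connected metric space $X$ and every compact set $Y\subset\R^2$.
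\end{thm}

\begin{proof}
The stronger hypotheses of Theorem \ref{main} served only to make $K$ a graph. In general $K$ is a simplicial complex, with the weak topology, and we must extend $e$ over its higher simplices subject to \eqref{control}. We do so by induction on dimension, on one simplex $\sigma$ in each orbit. We keep $pe(\sigma)$ inside the convex hull $R_\sigma$ of $pe(\sigma^1)$, where $\sigma^1$ is the $1$-skeleton of $\sigma$.

By induction, $pe$ maps $\partial\sigma$ into $Y\cap R_\sigma$. This map is null-homotopic in $Y\cap R_\sigma$, by Lemmas \ref{lift} and \ref{convex} if $\dim\sigma=2$, and by \cite{ccz} if $\dim\sigma\ge3$. Extend it over $\sigma$ within $Y\cap R_\sigma$, and take the standard lift that agrees with $e$ at a vertex. By Lemma \ref{lift}, this lift agrees with $e$ on $\partial\sigma$, and
\[ \diam e(\sigma)\le\diam R_\sigma=\diam e(\sigma^1)\le(2+1+2)\diam e(\sigma^0).\qedhere \]
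\end{proof}

\section{Reconstructing the bad set}\label{recover}

Let $Y$ be a planar Peano continuum and $G=\pi_1(Y,y_0)$. Let $a_n\in\mathbb H$ be the class of the $n$th circle of $\mathbf E$. The following construction is a variant of those in \cite{ce,ck}, with sequences in place of subgroups. It refers only to the abstract group $G$.

\begin{defn}
A sequence $(h_n)$ in $G\setminus\{1\}$ is \emph{Hawaiian} if some homomorphism $\mathbb H\to G$ sends each $a_n$ to $h_n$. Two Hawaiian sequences $(h_n)$ and $(h_n')$ are \emph{similar} if $h_1,h_1',h_2,h_2',\dots$ is Hawaiian.
\end{defn}

\begin{lem}\label{seq}
A sequence $(h_n)$ in $G\setminus\{1\}$ is Hawaiian if and only if $d(\eta,h_n\eta)\to0$ for some $\eta\in\wt Y$. This point $\eta$ is unique, and the points that occur are those of $p^{-1}(B(Y))$. Two Hawaiian sequences are similar if and only if they have the same point.
\end{lem}

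\begin{proof}
A Hawaiian sequence has such a point by Theorem \ref{local} with $X=\mathbf E$. Conversely, let $h_n\eta=\eta b_n$ with $\diam b_n\to0$. Map the $n$th circle of $\mathbf E$ to $b_n$ and change the base point along $\eta$. This gives the required homomorphism. Uniqueness is Lemma \ref{rigid}, and it implies the last assertion. Finally, $\eta$ occurs exactly when there are arbitrarily small essential loops at $p(\eta)$.
\end{proof}

So similarity is an equivalence relation. Let $\mathcal H$ be the set of classes, with $G$ acting by conjugation. Lemma \ref{seq} gives a $G$-equivariant bijection $\Upsilon:\mathcal H\to p^{-1}(B(Y))$.

\begin{defn}
Classes $\theta_k\in\mathcal H$ \emph{converge} to $\theta$ if they have representatives $(h_{k,n})_n$ such that $(h_{k,n_k})_k$ represents $\theta$ for every choice of indices $n_k$. A subset of $\mathcal H$ is \emph{closed} if it contains the limits of its convergent sequences.
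\end{defn}

\begin{thm}[Conner--Kent]\label{bad}
For a planar Peano continuum $Y$, the space $B(Y)$ can be reconstructed, up to homeomorphism, from the abstract group $\pi_1(Y,y_0)$. Explicitly, it is homeomorphic to the orbit space $\mathcal H/G$.
\end{thm}

\begin{proof}
Write $\eta_k=\Upsilon(\theta_k)$ and $\eta=\Upsilon(\theta)$. If $\eta_k\to\eta$, choose representatives with $d(\eta_k,h_{k,n}\eta_k)<1/k$ for all $n$. Then $d(\eta,h_{k,n_k}\eta)\le2d(\eta,\eta_k)+1/k$, so $\theta_k\to\theta$. Conversely, if $\theta_k\to\theta$, take representatives as in the definition and choose $n_k$ with $d(\eta_k,h_{k,n_k}\eta_k)<1/k$. Lemma \ref{rigid} gives $\eta_k\to\eta$. Thus $\Upsilon$ is a homeomorphism. The theorem follows, since $p:p^{-1}(B(Y))\to B(Y)$ is a continuous open surjection whose fibres are the $G$-orbits.
\end{proof}

\renewcommand{\thethm}{A\arabic{thm}}
\setcounter{thm}{0}
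\section*{APPENDIX}

We include proofs of two known lemmas. The first goes back to Higman \cite{hig}; for the argument, see also Dudley \cite{dud}.

\begin{lem}\label{higman}
A homomorphism $\psi$ from $\pi_1(X,x)$ to a free group kills all loops at $x$ in some neighborhood of $x$.
\end{lem}

\begin{proof}
Otherwise there are loops $c_k$ at $x$, in the ball of radius $1/k$, with $g_k=\psi[c_k]\neq1$. Put $r_k=|g_k|+2$, where $|\cdot|$ is word length. There are loops $z_k$ with
\[ z_k=c_k*z_{k+1}^{\,r_k}\qquad\text{for all }k. \]
To get them, solve these equations for $k<n$ with $z_n$ constant, and let $n\to\infty$. The solutions for $n$ and $n'>n$ are uniformly within $1/n$ of each other. They lie in the union of the images of the $c_k$, which is compact, so they converge.

Let $u_k=\psi[z_k]$. A nontrivial element $u$ of a free group satisfies $|u^r|\ge|u|+r-1$. So $u_{k+1}\ne1$ implies $|u_k|>|u_{k+1}|$, and $u_n\ne1$ implies $|u_1|\ge n$. Hence $u_n=1$ for all large $n$. But then $g_n=1$ for all large $n$, a contradiction.
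\end{proof}

The second is a special case of \cite[Lemma 13]{fz05}.

\begin{lem}\label{convex}
Let $R\subset\R^2$ be compact and convex. A loop that is essential in $Y\cap R$ is essential in $Y$.
\end{lem}

\begin{proof}
By Theorem \ref{shape}, the loop is essential in a punctured plane $N\supset Y\cap R$. Moving the punctures slightly, we may assume that none lies on $\partial R$. The nearest point retraction onto $R$ fixes the loop and maps $Y$ into $(Y\cap R)\cup\partial R\subset N$. So the loop cannot be contracted in $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ckks} A. Call, L. Kennedy, C. Kent and S. Starr, \emph{Fundamental groups of berberings of Peano continua}, arXiv:2612.02239.

\bibitem{cc} J. W. Cannon and G. R. Conner, \emph{The homotopy dimension of codiscrete subsets of the 2-sphere}, Fund. Math. 197 (2007), 35--66.

\bibitem{ccz} J. W. Cannon, G. R. Conner and A. Zastrow, \emph{One-dimensional sets and planar sets are aspherical}, Topology Appl. 120 (2002), 23--45.

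\bibitem{ce} G. Conner and K. Eda, \emph{Fundamental groups having the whole information of spaces}, Topology Appl. 146/147 (2005), 317--328.

\bibitem{ck} G. Conner and C. Kent, \emph{Fundamental groups of locally connected subsets of the plane}, Adv. Math. 347 (2019), 384--407. Our comparisons are with the preprint arXiv:1105.0405.

\bibitem{cor} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{dud} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.

\bibitem{dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. 1 (1951), 353--367.

\bibitem{eda98} K. Eda, \emph{Free $\sigma$-products and fundamental groups of subspaces of the plane}, Topology Appl. 84 (1998), 283--306.

\bibitem{eda02} K. Eda, \emph{The fundamental groups of one-dimensional spaces and spatial homomorphisms}, Topology Appl. 123 (2002), 479--505.

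\bibitem{eda10} K. Eda, \emph{Homotopy types of one-dimensional Peano continua}, Fund. Math. 209 (2010), 27--42.

\bibitem{eda11} K. Eda, \emph{Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces}, J. Math. Soc. Japan 63 (2011), 769--787.

\bibitem{fz05} H. Fischer and A. Zastrow, \emph{The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

\bibitem{fz07} H. Fischer and A. Zastrow, \emph{Generalized universal covering spaces and the shape group}, Fund. Math. 197 (2007), 167--196.

\bibitem{kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kent} C. Kent, \emph{Homomorphisms of fundamental groups of planar continua}, Pacific J. Math. 295 (2018), 43--55.

\bibitem{paw} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

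\bibitem{ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\end{thebibliography}

\end{document}
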